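\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\des}{\mathrm{des}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
{\large\bf Short proofs for Lascoux series, parking functions\\ and noncrossing partitions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Gao, Liu, Yang and Zhao recently expressed the Lascoux series of two long cycles through the descents of parking functions. They also proved ratio inequalities for the $h$-vectors of order complexes of noncrossing partition lattices, answering a question of Athanasiadis, Douvropoulos and Kalampogia-Evangelinou. We give shorter proofs of both theorems. The first follows from a bijection, with no enumeration formula. The second follows from an averaging argument that compares the $h$-vector with the Eulerian numbers, and it uses neither real-rootedness nor log-concavity. We also prove their theorems on prime parking functions and interlacing symmetric decompositions without any theorem on Hadamard products.

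\medskip
\noindent\emph{AMS Classification 2020:} 05A19, 05A20, 20F55, 26C10

\noindent\emph{Keywords:} Lascoux series, parking function, noncrossing partition, Eulerian number, $h$-polynomial, symmetric decomposition.

\section{Introduction}

The results reproved here grew out of a problem of Lascoux on Demazure characters; see \cite[Problem 1.1]{GLYZ}. We begin with its setting. Let $s_i$ act on polynomials in $\bx=(x_1,\ldots,x_n)$ by exchanging $x_i$ and $x_{i+1}$, and put
\[
\pi_iF=\frac{x_iF-x_{i+1}s_iF}{x_i-x_{i+1}}.
\]
For a partition $\lambda$ and a reduced decomposition $\sigma=s_{i_1}\cdots s_{i_\ell}$, the Demazure character is $\kappa_{\lambda,\sigma}(\bx)=\pi_{i_1}\cdots\pi_{i_\ell}\bx^\lambda$, where the rightmost operator acts first. Write $\delta_n=(n-1,\ldots,1,0)$ and $\one=(1,\ldots,1)$. The polynomial $\E_\sigma(t)$ is defined by
\[
\sum_{j\ge0}\kappa_{j\delta_n,\sigma}(\one)\,t^j=\frac{\E_\sigma(t)}{(1-t)^{\ell+1}}.
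\]

Lascoux asked for a description of such numerators. Gao, Liu, Yang and Zhao \cite{GLYZ} found one for the cycles $[2,3,\ldots,n,1]=s_1\cdots s_{n-1}$ and $[n,1,\ldots,n-1]=s_{n-1}\cdots s_1$. A word $\ba=(a_1,\ldots,a_m)$ of positive integers is a \emph{parking function} if its $i$th smallest entry is at most $i$ for every $i$. Let $\des(\ba)=\#\{i:a_i>a_{i+1}\}$, and let $p_m(t)$ be the sum of $t^{m-1-\des(\ba)}$ over the parking functions of length $m$.

\begin{thm}[{\cite[Theorem 1.2]{GLYZ}}]\label{thm-lascoux}
If $n\ge2$, then
\[
\E_{[n,1,\ldots,n-1]}(t)=\E_{[2,3,\ldots,n,1]}(t)=p_{n-1}(t).
\]
\end{thm}

The proof in \cite{GLYZ} evaluates three series separately and finds Fuss--Catalan numbers each time. It uses a known count of integer sequences, MacMahon's formula for multiset permutations, the number of parking functions of each type and a multinomial identity. We match the two sides directly, by division with remainder followed by sorting, so none of these four formulas is needed.

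Our expansion of the operators is essentially that of \cite[Proposition 2.1]{GLYZ}, and the sorting step is the classical method of barred permutations \cite{GS}. Yan \cite[Section 5]{Yan} combined that method with an Ehrhart formula of Pitman and Stanley to interpret a larger family of numerators by a different statistic. The same paper reports a related result of Avila, Ferroni and Morales.

The second theorem answers \cite[Question 20]{ADK}. Let $W$ be a finite Coxeter group of rank $r_W\ge1$. Let $\NC_W^{(k)}$ be its poset of $k$-divisible noncrossing partitions \cite{Arm}, so that $\NC_W^{(1)}=\NC_W$ is the noncrossing partition lattice. If the largest chains of a finite poset $P$ have $n+1$ elements, then the $h$-polynomial of its order complex is
\[
h(\Delta(P),t)=\sum_C t^{|C|}(1-t)^{n+1-|C|},
\]
where $C$ runs over all chains of $P$, including the empty one.

\begin{thm}[{\cite[Theorem 1.3]{GLYZ}}]\label{thm-ratio}
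Put $r=r_W-1$ and write $h(\Delta(\NC_W),t)=\sum_{j=0}^r h_jt^j$. Then
\[
\frac{h_0}{h_r}\le\frac{h_1}{h_{r-1}}\le\cdots\le\frac{h_r}{h_0}.
\]
\end{thm}

The induction in \cite{GLYZ} compares a sequence with its own reversal. The two obey different recurrences, so an error term appears, and it is controlled through Wagner's theorem on Hadamard products \cite{Wag} and Newton's inequalities. We compare the sequence with the Eulerian numbers instead. We change one linear factor of the zeta polynomial at a time, and we start the recurrence from that factor. The two sequences being compared then obey the same recurrence, and there is no error term.

Inequalities of this shape were studied by Athanasiadis and Tzanaki \cite{AT}. Our comparison lemma, Lemma \ref{lem-ratio}, has close relatives. Mu and Welker \cite{MW} approached such inequalities through the $2\times2$ minors of the matrix of barycentric subdivision, and Liu and Mao \cite{LM} proved that this matrix is totally positive. Its entries are the coefficients of our polynomials $H_\bu$ for $\bu\in\{0,1\}^n$. The lemma is also the counterpart for coefficients of an interlacing theorem of Br\"and\'en \cite[Theorem 4.6]{Bra}, and it was shown in \cite{ADK} that the Eulerian polynomial interlaces $h(\Delta(\NC_W),t)$. We use none of these results. Our contribution is the direct proof of the lemma and the observation that it settles Theorem \ref{thm-ratio}.

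Two further theorems are announced in \cite{GLYZ}. A parking function of length $n\ge2$ is \emph{prime} if its $i$th smallest entry is less than $i$ for every $i\ge2$. Let $\tilde p_n(t)$ be the sum of $t^{n-1-\des(\ba)}$ over these words.

\begin{thm}[{\cite[Theorem 1.4]{GLYZ}}]\label{thm-prime}
If $n\ge2$, then $\tilde p_n(t)$ is real-rooted.
\end{thm}

Write $\I_nf=t^nf(1/t)$. A polynomial $f$ of degree at most $n$ has a unique \emph{symmetric decomposition} $f=a+tb$ with respect to $n$, in which $\I_na=a$ and $\I_{n-1}b=b$. It is \emph{nonnegative} if $a$ and $b$ have nonnegative coefficients. It is \emph{interlacing} if $b\preceq a$, meaning that $a$ and $b$ are real-rooted and their respective zeros $\alpha_i$ and $\beta_i$ satisfy $\alpha_1\ge\beta_1\ge\alpha_2\ge\beta_2\ge\cdots$. As usual, the zero polynomial counts as real-rooted, and $0\preceq f$ and $f\preceq0$ for every real-rooted $f$.

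\begin{thm}[{\cite[Theorem 1.5 and its proof]{GLYZ}}]\label{thm-sd}
The symmetric decomposition of $h(\Delta(\NC_W),t)$ with respect to $r_W-1$ is nonnegative and interlacing. For $k\ge2$, so is that of $h(\Delta(\NC_W^{(k)}),t)$ with respect to $r_W$.
\end{thm}

In \cite{GLYZ} these two results rest on the Hadamard product theorems of Wagner \cite{Wag} and of Br\"and\'en, Ferroni and Jochemko \cite{BFJ}. We need only Br\"and\'en's interlacing theorem, which we prove in full in the form required. The idea of applying it to symmetric decompositions comes from Br\"and\'en and Solus \cite[Section 3.1]{BS}.

Section \ref{sec-park} contains the proof of Theorem \ref{thm-lascoux}, and Section \ref{sec-ratio} that of Theorem \ref{thm-ratio}. Each can be read on its own. Theorems \ref{thm-prime} and \ref{thm-sd} are treated in Section \ref{sec-zeros}. No result of \cite{GLYZ} is assumed.

\section{Demazure characters and parking functions}\label{sec-park}

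In this section we show that the two sides of Theorem \ref{thm-lascoux} count the same objects. Let $Y_m(j)$ be the set of integer sequences $0\le y_1\le\cdots\le y_m$ with $y_i\le ij$ for all $i$.

\begin{lem}\label{lem-key}
Let $m=n-1$, and let $\sigma$ be $s_1\cdots s_m$ or $s_m\cdots s_1$. Then $\kappa_{j\delta_n,\sigma}(\one)=|Y_m(j)|$.
\end{lem}

\begin{proof}
The operator $\pi_i$ treats the variables other than $x_i,x_{i+1}$ as constants, and
\[
\pi_i(x_i^px_{i+1}^q)=x_i^px_{i+1}^q+x_i^{p-1}x_{i+1}^{q+1}+\cdots+x_i^qx_{i+1}^p\qquad(p\ge q).
\]
Start from $\bx^{j\delta_n}$, put $y_0=0$, and expand one operator at a time.

For $\sigma=s_1\cdots s_m$, step $i$ applies $\pi_{n-i}$ to a monomial in which $x_{n-i}$ still has exponent $ij$ and $x_{n-i+1}$ has exponent $y_{i-1}$. The new exponent $y_i$ of $x_{n-i}$ takes each value with $y_{i-1}\le y_i\le ij$ once.

For $\sigma=s_m\cdots s_1$, step $i$ applies $\pi_i$ to a monomial in which $x_{i+1}$ still has exponent $mj-ij$ and $x_i$ has exponent $mj-y_{i-1}$. The new exponent of $x_{i+1}$ is $mj-y_i$, with the same range for $y_i$.

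In both cases we end with one monomial for each element of $Y_m(j)$.
\end{proof}

Let $X$ be a finite set of words of length $m$ over the positive integers, closed under rearrangement. Let $N_X(j)$ count the $m$-element subsets of $\{1,2,\ldots\}\times\{0,\ldots,j\}$ whose first coordinates, taken with multiplicity, form a word in $X$.

\begin{lem}\label{lem-sort}
We have
\[
\sum_{j\ge0}N_X(j)\,t^j=\frac{1}{(1-t)^{m+1}}\sum_{\ba\in X}t^{m-1-\des(\ba)}.
\]
\end{lem}

\begin{proof}
List the pairs $(a,e)$ of a subset by increasing $e$, breaking ties by decreasing $a$. This identifies the subset with a word $\ba\in X$ together with a sequence $0\le e_1\le\cdots\le e_m\le j$ such that $e_i<e_{i+1}$ whenever $a_i\le a_{i+1}$. For fixed $\ba$, the $m+1$ gaps $e_1,e_2-e_1,\ldots,j-e_m$ are nonnegative integers with sum $j$, of which $m-1-\des(\ba)$ prescribed ones must be positive. So $\ba$ contributes $t^{m-1-\des(\ba)}/(1-t)^{m+1}$.
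\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lascoux}]
Let $X$ be the set of parking functions of length $m=n-1$. The map $(y_i)\mapsto\{y_i+i-1:1\le i\le m\}$ identifies $Y_m(j)$ with the $m$-element sets of nonnegative integers whose $i$th smallest element is less than $i(j+1)$ for every $i$.

Write each nonnegative integer uniquely as $(a-1)(j+1)+e$ with $a\ge1$ and $0\le e\le j$. It is less than $i(j+1)$ exactly when $a\le i$. The condition on the set therefore says that its values of $a$ form a parking function. Hence $|Y_m(j)|=N_X(j)$, and Lemmas \ref{lem-key} and \ref{lem-sort} give the theorem.
\end{proof}

\section{Coefficient inequalities}\label{sec-ratio}

This section proves Theorem \ref{thm-ratio}. For $\bu=(u_1,\ldots,u_n)\in[0,1]^n$, define $H_\bu(t)=\sum_jc_j(\bu)t^j$ by
\begin{equation}\label{eq-def}
\sum_{j\ge0}(j+u_1)\cdots(j+u_n)\,t^j=\frac{H_\bu(t)}{(1-t)^{n+1}}.
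\end{equation}
Up to normalization these are the polynomials used in \cite{GLYZ}. Note that $H_\bu$ does not depend on the order of the $u_i$. For $n\ge1$, the polynomial $H_\one$ is the Eulerian polynomial $A_n(t)=\sum_{j=0}^{n-1}A(n,j)t^j$, whose coefficients satisfy $A(n,j)=A(n,n-1-j)>0$; see \cite[Section 1.4]{EC}.

Let us first recall how noncrossing partitions fit into this family. Let $Z(P,j)$ count the multichains $p_1\le\cdots\le p_j$ in $P$. If $W$ is irreducible of rank $n$, with degrees $d_1\le\cdots\le d_n$ and Coxeter number $\eta=d_n$, then by \cite[Theorem 3.6.9]{Arm}
\[
Z(\NC_W^{(k)},j)=\frac1{|W|}\prod_{i=1}^n(k\eta j+d_i).
\]
For general $W$, the poset $\NC_W^{(k)}$ has rank $n=r_W$ and is the product of the posets of the irreducible components, and $Z$ is multiplicative. Grouping multichains by their underlying chains gives $\sum_jZ(P,j)t^j=h(\Delta(P),t)/(1-t)^{n+1}$. Hence, for some constant $\gamma>0$,
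\begin{equation}\label{eq-nc}
h(\Delta(\NC_W^{(k)}),t)=\gamma H_\bu(t),\qquad u_i=\frac{d_i}{k\eta_i}\in\Bigl(0,\frac1k\Bigr],
\end{equation}
where $\eta_i$ is the Coxeter number of the component to which the degree $d_i$ belongs.

Next let $\bar\bu=(u_1,\ldots,u_{n-1})$. Applying $t\frac{d}{dt}+u_n$ to the series \eqref{eq-def} for $\bar\bu$ gives
\begin{equation}\label{eq-rec}
H_\bu=(1-t)\bigl(u_nH_{\bar\bu}+tH_{\bar\bu}'\bigr)+ntH_{\bar\bu},\qquad H_\emptyset=1,
\end{equation}
that is,
\begin{equation}\label{eq-coef}
c_j(\bu)=(j+u_n)\,c_j(\bar\bu)+(n+1-j-u_n)\,c_{j-1}(\bar\bu).
\end{equation}
Thus $\deg H_\bu\le n$, and $c_0(\bu),\ldots,c_n(\bu)$ are positive when $\bu\in(0,1)^n$. Inequalities between vectors are meant in every coordinate.

\begin{lem}\label{lem-ratio}
If $\bu,\bv\in(0,1)^n$ and $\bu\le\bv$, then $\rho_j=c_j(\bu)/c_j(\bv)$ is weakly increasing for $0\le j\le n$.
\end{lem}

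\begin{proof}
A product of positive weakly increasing sequences is weakly increasing, so we may assume that $\bu$ and $\bv$ differ in only one coordinate. After reordering, we may assume that it is the \emph{first}.

Now use induction on $n$. For $n=1$ we have $\rho_0=u_1/v_1\le1\le(1-u_1)/(1-v_1)=\rho_1$. For $n\ge2$, the ratios $\bar\rho_j=c_j(\bar\bu)/c_j(\bar\bv)$ are weakly increasing by induction. Since $u_n=v_n$, the recurrence \eqref{eq-coef} has the same positive multipliers for $\bu$ and for $\bv$. So $\rho_0=\bar\rho_0$, $\rho_n=\bar\rho_{n-1}$, and every other $\rho_j$ is a weighted average of $\bar\rho_{j-1}$ and $\bar\rho_j$. Therefore $\rho_j\le\bar\rho_j\le\rho_{j+1}$ for $0\le j<n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ratio}]
Take $\bu$ from \eqref{eq-nc} with $k=1$ and $n=r+1$. Apply Lemma \ref{lem-ratio} to $s\bu\le s\one$ with $0<s<1$, and let $s\to1$. It follows that $\rho_j=h_j/A(n,j)$ is weakly increasing for $0\le j\le r$. These numbers are positive, because $\rho_0=h_0=1$. By the symmetry of the Eulerian numbers,
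\[
\frac{h_j}{h_{r-j}}=\frac{\rho_j}{\rho_{r-j}}.
\]
As $j$ grows, the numerator on the right weakly increases and the denominator weakly decreases.
\end{proof}

\section{Real zeros and symmetric decompositions}\label{sec-zeros}

We now turn to Theorems \ref{thm-prime} and \ref{thm-sd}. The following lemma is a strict form of \cite[Theorem 4.6]{Bra}. Its proof follows Br\"and\'en's plan of moving one parameter at a time between two Eulerian extremes.

\begin{lem}\label{lem-zeros}
For $\bu\in(0,1)^n$, the polynomial $H_\bu$ has $n$ negative zeros $z_1(\bu)>\cdots>z_n(\bu)$. If $\bu<\bv$ in $(0,1)^n$, then
\[
z_1(\bu)>z_1(\bv)>z_2(\bu)>z_2(\bv)>\cdots>z_n(\bu)>z_n(\bv).
\]
\end{lem}

\begin{proof}
Assume inductively that $H_{\bar\bu}$ has $n-1$ distinct negative zeros $\zeta_i$. By \eqref{eq-rec},
\[
\frac{H_\bu(t)}{(1-t)H_{\bar\bu}(t)}=u_n+\Phi(t),\qquad
\Phi(t)=\frac{nt}{1-t}+\sum_{i=1}^{n-1}\frac{t}{t-\zeta_i}.
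\]
Every summand of $\Phi$ has positive derivative, $\Phi(-\infty)=-1$ and $\Phi(0)=0$. The poles $\zeta_i$ cut $(-\infty,0)$ into $n$ intervals. On each of them $\Phi$ takes the value $-u_n$ exactly once, at a point that moves left as $u_n$ grows. This proves the first assertion. Since the coordinates can be reordered, it also shows that $z_i$ is strictly decreasing in every coordinate. In particular $z_i(\bu)>z_i(\bv)$.

As $\varepsilon\downarrow0$, we have $H_{(1-\varepsilon)\one}\to A_n$ and $H_{\varepsilon\one}\to H_{\mathbf 0}=tA_n$. Since $\deg A_n=n-1$, continuity of zeros shows that for $i<n$ both $z_i((1-\varepsilon)\one)$ and $z_{i+1}(\varepsilon\one)$ tend to the $i$th largest zero $\theta_i$ of $A_n$. Strict monotonicity now gives $z_i(\bv)>\theta_i>z_{i+1}(\bu)$.
\end{proof}

For prime parking functions we use the familiar rotation argument; compare \cite[Exercise 5.49]{EC}. It rests on the cycle lemma \cite{DM}: a finite sequence of integers with sum $1$ has exactly one cyclic rotation whose partial sums are all positive.

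\begin{proof}[Proof of Theorem \ref{thm-prime}]
Let $X$ be the set of prime parking functions of length $n$. Their entries lie in $\{1,\ldots,n-1\}$. A word of length $n$ over this alphabet, with $m_i$ entries equal to $i$, belongs to $X$ exactly when all partial sums of $(m_1-1,\ldots,m_{n-1}-1)$ are positive. The total sum is $1$. So for each $n$-element subset of $\{1,\ldots,n-1\}\times\{0,\ldots,j\}$, exactly one of the $n-1$ cyclic shifts of the first coordinate gives a set counted by $N_X(j)$. Thus
\[
N_X(j)=\frac1{n-1}\binom{(n-1)(j+1)}{n}=\frac{(n-1)^{n-1}}{n!}\prod_{i=0}^{n-1}\Bigl(j+\frac{i}{n-1}\Bigr).
\]
By Lemma \ref{lem-sort}, $\tilde p_n$ is a positive multiple of some $H_\bu$ with $\bu\in[0,1]^n$. By Lemma \ref{lem-zeros} it is a limit of real-rooted polynomials, and so it is real-rooted.
\end{proof}

The substitution $(j,u_n)\mapsto(n-j,1-u_n)$ exchanges the two multipliers in \eqref{eq-coef}. By induction, therefore,
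\begin{equation}\label{eq-rev}
\I_nH_\bu=H_{\one-\bu}.
\end{equation}

\begin{prop}\label{prop-sd}
Let $\bu\in[0,1]^n$, and suppose that some permutation $\tau$ satisfies $u_i+u_{\tau(i)}\le1$ for all $i$. Then the symmetric decomposition of $H_\bu$ with respect to $n$ is nonnegative and interlacing.
\end{prop}

\begin{proof}
The decomposition depends continuously on $\bu$, and both properties persist in limits. Replacing $\bu$ by $(1-\varepsilon)\bu+\frac\varepsilon4\one$, we may thus assume that $\bu\in(0,1)^n$ and $\bu<\bv$, where $v_i=1-u_{\tau(i)}$. By \eqref{eq-rev}, the decomposition satisfies
\[
H_\bu=a+tb,\qquad H_\bv=\I_nH_\bu=a+b.
\]
Put $z_i=z_i(\bu)$ and $w_i=z_i(\bv)$. Evaluating both equations at these points gives
\[
b(z_i)=\frac{H_\bv(z_i)}{1-z_i},\quad a(z_i)=-z_ib(z_i),\quad
a(w_i)=\frac{H_\bu(w_i)}{1-w_i},\quad b(w_i)=-a(w_i).
\]
By Lemma \ref{lem-zeros}, $H_\bv(z_i)$ has sign $(-1)^{i-1}$ and $H_\bu(w_i)$ has sign $(-1)^i$. So $a(z_i)$, $b(z_i)$ and $b(w_i)$ have sign $(-1)^{i-1}$, while $a(w_i)$ has sign $(-1)^i$.

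Hence $a$ vanishes in each of the $n$ intervals $(w_i,z_i)$, and $b$ vanishes in each of the $n-1$ intervals $(z_{i+1},w_i)$. Since $\deg a\le n$ and $\deg b\le n-1$, there are no other zeros, and $b\preceq a$. All these zeros lie to the left of $z_1<0$, where $a$ and $b$ are positive. So $a$ and $b$ have positive coefficients.
\end{proof}

The case $k=1$ below ends with the reversal used in \cite[Remark 5.3]{GLYZ}.

\begin{proof}[Proof of Theorem \ref{thm-sd}]
Take $\bu$ from \eqref{eq-nc}, with $n=r_W$. If $k\ge2$, then every $u_i\le1/2$, and Proposition \ref{prop-sd} applies with $\tau$ the identity.

Let $k=1$. The degrees of an irreducible component of rank $m$ with Coxeter number $\eta$ satisfy $d_i+d_{m+1-i}=\eta+2$; see \cite[Sections 3.16--3.19]{Hum}. So Proposition \ref{prop-sd} applies to $\one-\bu$. It gives a nonnegative interlacing decomposition $H_{\one-\bu}=a+tb$ with respect to $n$.

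Some $u_i$ equals $1$, so $a(0)=\prod_i(1-u_i)=0$. Write $a=tq$, so that $\I_{n-2}q=q$. By \eqref{eq-rev},
\[
H_\bu=a+b=b+tq,
\]
which is a nonnegative symmetric decomposition with respect to $n-1$. If $q=0$, then $q\preceq b$ by convention. Otherwise $0$ is the largest zero of $a$, and deleting it turns $b\preceq a$ into $q\preceq b$.
\end{proof}

\end{document}
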